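# A Deligne theorem for Swiss-cheese algebras in all dimensions, with corners and defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefel, Livernet and Quesney proved that the deformation complex of an $SC_1$-algebra is an $SC_2$-algebra. We prove that the deformation complex of an $SC_n$-algebra is an $SC_{n+1}$-algebra for every $n$, over any commutative ring or ring spectrum. We characterize this structure by a universal property and extend it to corners of any depth. The main step is a Deligne theorem for the Hochschild complex of algebras over a large class of stratified disc operads.

## 1. Introduction

Let $SC_n$ be Kontsevich's Swiss-cheese operad. An $SC_n$-algebra $(A,V)$ is an $E_n$-algebra $A$ acting on an $E_{n-1}$-algebra $V$. It has a unary operation $A\to V$, the *whistle*. We write $\mathrm{Def}$ for the deformation complex, that is, the complex of derived derivations (see §6), and $[1]$ for suspension.

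### 1.1. Known results

Hoefel, Livernet and Quesney [HLQ] treat nonunital $SC_1$-algebras in characteristic zero, and operads under $SC_1$. They show that the two components of the deformation complex form an $SC_2$-algebra, and that the whole complex is a shifted cone of its whistle.

For $E_n$-algebras, Kontsevich's higher Deligne conjecture [Ko] is known. The Hochschild complex is an $E_{n+1}$-algebra [HKV, HA, GTZ], universal among those acting on $A$ [HA, Th]. Francis [Fr] proved that $\mathrm{Def}(A)[-n]$ is the fibre of $\mathrm{HH}(A)\to A$ and is a nonunital $E_{n+1}$-algebra. The Swiss-cheese theorems of [DTT, Th, BS] concern the pair $(\mathrm{HH}(A),A)$, so their input is not a Swiss-cheese algebra.

Several results go beyond $E_n$.

* Lurie constructs centralizers for *coherent* operads [HA, §5.3.1]. Coherence requires invertible unary operations, which excludes $SC_n$. One can apply his theory to the $E_n$-map $A\to\mathrm{HH}(V)$, but this alone gives neither a universal action on $(A,V)$ nor the comparison with $\mathrm{Def}(A,V)$.
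* Farr [Fa] constructs centralizers for certain binary Koszul operads in characteristic zero.
* De Leger [DL] constructs an operad acting on a Hochschild object for any coloured operad. He identifies it for little discs and conjectures a universal property.
* Ducoulombier [Du] obtains Swiss-cheese algebras as relative loop spaces from maps of topological operads.
* Brav and Rozenblyum [BR] give a universal $E_2$-structure on the Hochschild complex of a functor.

### 1.2. New results

An $E_1\otimes\mathcal O$-algebra is an associative algebra in $\mathcal O$-algebras. An *action* of it on an $\mathcal O$-algebra, or on a diagram of them, is a left module structure. By Carmona and Švraka [CS], $E_1\otimes SC_n\simeq SC_{n+1}$. We write $I^+=\mathbf 1\oplus I$ for the unitalization of a nonunital algebra $I$.

**Theorem 1.** *Let $k$ be a commutative ring or an $E_\infty$-ring, and let $n\ge1$. Let $(A,V)$ be a unital or nonunital $SC_n$-algebra over $k$. Let $\mathrm{Def}_A(V)$ be the fibre of $\mathrm{Def}(A,V)\to\mathrm{Def}(A)$.*

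1. *The pair $\big(\mathrm{Def}(A)[-n],\ \mathrm{Def}_A(V)[1-n]\big)$ is a nonunital $SC_{n+1}$-algebra. There is a fibre sequence*
$$\mathrm{Def}(A,V)[-n]\xrightarrow{\text{restriction}}\mathrm{Def}(A)[-n]\xrightarrow{\text{whistle}}\mathrm{Def}_A(V)[1-n].$$
2. *Its unitalization is the final $SC_{n+1}$-algebra acting on the diagram $\mathbf 1\to(A,V)$. In the nonunital case the diagram is $\mathbf 1\to(A,V)^+\to\mathbf 1$.*
3. *The total complex $\mathrm{Def}(A,V)[-n]$ is a nonunital $E_{n+1}$-algebra, and restriction is a map of such algebras.*

For $n=1$ these are the complexes of [HLQ] (see §7).

Theorem 1 extends to corners. Let $E_{p,q}$ be the little cubes operad of $\mathbb R^p\times\mathbb R_{\ge0}^q$, so that $E_{n,0}=E_n$ and $E_{n-1,1}=SC_n$. Its colours are the subsets $c$ of $\mathbf q=\{1,\dots,q\}$, and its unary operations make each algebra a $q$-cube. Write $A|_c$ for the restriction of $A$ to the colours contained in $c$, and $\operatorname{tfib}$ for the total fibre of a cube.

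**Theorem 2.** *Let $A$ be a unital or nonunital $E_{p,q}$-algebra in a $k$-linear presentably symmetric monoidal $\infty$-category, and let $n=p+q\geq 1$. The $k$-modules*
$$D_c=\big(\operatorname{tfib}_{b\subseteq c}\mathrm{Def}(A|_b)\big)[\,|c|-n\,]$$
*form a nonunital $E_{p+1,q}$-algebra, obtained by taking global sections of the algebra $T(A)$ of Theorem 3. Moreover $\operatorname{tfib}_cD_c\simeq\mathrm{Def}(A)[-n]$. This is a nonunital $E_{n+1}$-algebra, and its projection to $D_\emptyset$ is restriction and is an algebra map.*

This includes the deformation complexes of symmetric operads under $E_{p,q}$ (§7).

The last theorem concerns *disc operads*, defined in §3. They include the $E_{p,q}$, the higher-codimensional Swiss-cheese operads, and operads of general conical singularities.

**Theorem 3.** *Let $\mathcal O$ be a disc operad, and let $A$ be an $\mathcal O$-algebra in a presentably symmetric monoidal $\infty$-category $\mathcal C$.*

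1. *Every map $f:A\to B$ has a centralizer $Z(f)$. Its underlying diagram is the Hochschild complex $\mathrm{HH}(A;B)$.*
2. *$\mathrm{HH}(A;A)$ is the final $E_1\otimes\mathcal O$-algebra acting on $A$.*
3. *If $\mathcal C$ is stable, then $T(A)=\operatorname{fib}(\mathrm{HH}(A;A)\to A)$ is a nonunital $E_1\otimes\mathcal O$-algebra, and $T(A)^+$ is final among the algebras acting on $\mathbf 1\to A$. For a nonunital algebra $I$, the same holds for $T(I)=\operatorname{fib}(\mathrm{HH}(I^+;I)\to I)$ and the diagram $\mathbf 1\to I^+\to\mathbf 1$.*
4. *These constructions commute with restriction to any set of colours that is closed under taking inputs of operations.*

To my knowledge, Theorem 1 for $n\ge2$, Theorem 2 for $q\ge1$ and $n\geq2$, and Theorem 3 beyond the coherent case are new. The structures are determined by their universal properties. I do not compare them at chain level with the brace formulas of [HLQ], or with the Lie bracket on derivations.

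The method builds on two ideas of Lurie: obtaining centralizers from preservation of colimits, and proving finality by a Seifert–van Kampen argument. Step 3 of §5 adapts the description of point defects by pointed modules [AFT, BR, KSW].

## 2. Preliminaries

Categories, operads, limits and colimits are meant in the $\infty$-categorical sense, and $\mathcal C$ is presentably symmetric monoidal. For an operad $P$, let $P_1$ be its category of colours. Let $\mathrm{Env}\,P$ be its monoidal envelope, whose objects are finite tuples of colours. For an algebra $R$ and a tuple $u$, put $R(u)=\bigotimes_iR(u_i)$.

We use the following results.

**(F1)** [HA, §3.1.3] Restriction along an operad map $\phi:P\to Q$ has a left adjoint, given by
$$(\phi_!R)(y)=\operatorname*{colim}_{u\in \mathrm{Env}P\times_{\mathrm{Env}Q}(\mathrm{Env}Q)_{/y}}R(u).$$

**(F2)** [HA, §3.2] The category $\mathrm{Alg}_P=\mathrm{Alg}_P(\mathcal C)$ is presentable and has a pointwise tensor product. The forgetful functor to $\mathrm{Fun}(P_1,\mathcal C)$ is conservative, preserves sifted colimits, and has a left adjoint $\mathrm{Free}$. Hence every algebra is a geometric realization of free ones. If $P$ is unital, then $\mathbf 1$ is the initial algebra.

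**(F3)** [HTT, §4.1] A functor $\gamma$ is final if and only if $\operatorname{colim}_W\mathrm{Map}(u,\gamma W)$ is contractible for every $u$. If $\gamma$ and $\delta\gamma$ are final, so is $\delta$. A cartesian fibration with weakly contractible fibres is final.

**(F4)** [HA, A.3.1] Let $W\mapsto E_W$ be a diagram of open subsets of a space $E$. If $\{W:x\in E_W\}$ is weakly contractible for every $x\in E$, then $\operatorname{hocolim}E_W\simeq E$.

**(F5)** [HA, 5.3.1.8] Let a monoidal category act on a category containing a map $f:D\to D'$. A *centralizer* of $f$ is a final object $\mathbf 1\to R$ equipped with an extension $R\otimes D\to D'$ of $f$. If $\mathrm{id}_D$ has a centralizer, there is a final algebra acting on $D$, its *centre*. An action is then final exactly when its action map is a centralizer of $\mathrm{id}_D$.

**(F6)** [HA, 5.4.4.10] For a unital operad and stable $\mathcal C$, the functor $I\mapsto I^+$ identifies nonunital algebras with augmented algebras.

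**(F7)** [CS, local additivity theorem] Taking products of cubes gives symmetric monoidal equivalences $\mathrm{Alg}_{E_{p+r,q+s}}\simeq\mathrm{Alg}_{E_{p,q}}(\mathrm{Alg}_{E_{r,s}})$.

**Lemma 2.1.** *Let $\Phi$ be a functor from $\mathrm{Alg}_P$ to a cocomplete category. If $\Phi$ preserves sifted colimits and $\Phi\circ\mathrm{Free}$ preserves colimits, then $\Phi$ preserves colimits.*

*Proof.* It preserves finite coproducts of free algebras. By taking realizations, it preserves all finite coproducts. Finite coproducts and sifted colimits generate all colimits. ∎

A *module operad* $P$ has *unmarked* and *marked* colours. An operation with unmarked output has no marked input, and an operation with marked output has exactly one. Let $P^\circ$ be the unmarked suboperad and $P^\bullet$ the category of marked colours.

We write $P$-algebras as pairs $(A,N)$, and $\mathrm{Mod}_A$ for the fibre of $\mathrm{Alg}_P\to\mathrm{Alg}_{P^\circ}$ over $A$. We write $\mathrm{Map}_f(N,N')$ for the space of maps $(A,N)\to(B,N')$ over $f:A\to B$.

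**Lemma 2.2.** *The category $\mathrm{Mod}_A$ is presentable. Its forgetful functor to $\mathrm{Fun}(P^\bullet,\mathcal C)$ is conservative, preserves colimits, and has the left adjoint*
$$(U_AF)(y)=\operatorname*{colim}_{(b,a)\to y}F(b)\otimes A(a),\qquad b\in P^\bullet,\ a\in\mathrm{Env}\,P^\circ. \tag{1}$$
*The functor $\mathrm{Map}_f(-,N')$ is represented by a module $f^*N'$ with the same underlying diagram as $N'$.*

*Proof.* By (F1), the left adjoint of restriction along $P^\circ\sqcup P^\bullet\to P$ is $(A,F)\mapsto(A,U_AF)$. Hence $\mathrm{Map}_f(U_AF,N')\simeq\mathrm{Nat}(F,N')$.

Restriction to $P^\circ$ commutes with free algebras, so it preserves colimits by Lemma 2.1. The category $\mathrm{Mod}_A$ is the fibre of
$$(\mathrm{Alg}_P)_{(A,\emptyset)/}\longrightarrow(\mathrm{Alg}_{P^\circ})_{A/}$$
over the initial object. It is therefore a presentable full subcategory closed under colimits. Since $\mathrm{Map}_f$ is the mapping space in this undercategory, $\mathrm{Map}_f(-,N')$ is representable. Testing on $U_AF$ identifies the underlying diagram of $f^*N'$.

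The forgetful functor is conservative and preserves realizations, so it is monadic. Its monad (1) preserves colimits, and hence so does the forgetful functor. ∎

**Lemma 2.3.** *Let $r$ be a restriction functor between categories of algebras, or of modules. Suppose that on underlying diagrams it is restriction along a map of posets $\gamma$. Assume that $r$ commutes with the free functors, and that $\gamma^{-1}[b,b']$ is weakly contractible for all $b\le b'$. Then $\gamma^*$ and $r$ are fully faithful.*

*Proof.* Let $h^b=\mathrm{Map}(b,-)$ and $M\in\mathcal C$. The counit $\gamma_!\gamma^*\to\mathrm{id}$ on $M\otimes h^b$, evaluated at $b'$, is the equivalence $M\otimes|\gamma^{-1}[b,b']|\to M\otimes h^b(b')$. These diagrams generate under colimits, so $\gamma^*$ is fully faithful. Thus $r$ induces equivalences on mapping spaces out of free objects. Every object is a realization of free ones, and $r$ preserves realizations. ∎

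## 3. Disc operads and a projection formula

**Definition 3.1.** Consider a set of colours $c$, pointed Hausdorff spaces $(X_c,0)$, and topological spaces $\mathcal E(a,c)$ of open embeddings $X_a\to X_c$, called *discs*. Assume that discs include the identities and are closed under composition, and that composition and evaluation are continuous. Assume also:

* **(D1)** Composition with $e'\in\mathcal E(b,c)$ is a homeomorphism from $\mathcal E(a,b)$ onto $\{e\in\mathcal E(a,c):\operatorname{im}e\subseteq\operatorname{im}e'\}$.
* **(D2)** The images of discs form a basis of the topology of each $X_c$.
* **(D3)** There is a path $(s_t)_{0<t\le1}$ in $\mathcal E(c,c)$ with $s_1=\mathrm{id}$ and $s_t(0)=0$, such that every neighbourhood of $0$ contains $\operatorname{im}s_t$ for all small $t$.

The associated *disc operad* has as operations the subspaces $\mathcal O(a_1,\dots,a_r;c)\subseteq\prod_i\mathcal E(a_i,c)$ of families with disjoint images. It is unital. We call $e(0)$ the *centre* of a disc $e$, and $es_t$ a *shrinking* of $e$.

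**Examples.**

1. For $E_{p,q}$, take $X_c=(-1,1)^p\times\prod_{i\in\mathbf q}I_i$, where $I_i=[0,1)$ for $i\in c$ and $I_i=(-1,1)$ otherwise. Discs are the open embeddings that are increasing and affine in each coordinate.
2. Take two colours: the open $n$-ball with no distinguished subset, and the ball with its intersection with $\mathbb R^m$ distinguished. Discs are the translation–dilations that pull back distinguished subsets to distinguished subsets. This gives the higher-codimensional Swiss-cheese operad of [Id]. The same construction applies to the local models of any finite subspace arrangement or polyhedral fan.
3. Take any set of stratified cones $\mathbb R^i\times\mathrm{Cone}(L)$, with $L$ compact Hausdorff, and all stratified open embeddings with the compact-open topology. This is a disc operad whenever (D2) holds, that is, whenever the set contains all its own local models.

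In each case (D1) is immediate and radial compression gives (D3).

Fix a disc operad $\mathcal O$ and a set $J$ of colours, regarded as a full subcategory of $\mathcal O_1$. Let $\mathcal O^J$ be the module operad whose unmarked colours are those of $\mathcal O$ and whose marked colours are copies of those in $J$. Its operations are those of $\mathcal O$, whenever the marking rule allows them. Let $\pi:\mathcal O^J\to\mathcal O$ forget the marks.

**Proposition 3.2.** *For $R\in\mathrm{Alg}_{\mathcal O^J}$ and $A\in\mathrm{Alg}_{\mathcal O}$, the canonical map $\pi_!(R\otimes\pi^*A)\to\pi_!R\otimes A$ is an equivalence.*

*Proof.* Fix a colour $y$. Put
$$\mathcal I=(\mathrm{Env}\,\mathcal O)_{/y},\qquad \mathcal I'=\mathrm{Env}\,\mathcal O^J\times_{\mathrm{Env}\,\mathcal O}\mathcal I.$$
By (F1), the map at $y$ is
$$\operatorname*{colim}_{u\in\mathcal I'}R(u)\otimes A(\pi u)\longrightarrow\operatorname*{colim}_{(u,v)\in\mathcal I'\times\mathcal I}R(u)\otimes A(v).$$
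It suffices to show that $\delta=(\mathrm{id},\pi):\mathcal I'\to\mathcal I'\times\mathcal I$ is final.

Let $\mathsf P$ be the preordered set of finite families of disjoint discs in $X_y$, in which some discs with colours in $J$ are marked. Put $W\le W'$ if each disc of $W$ lies in a disc of $W'$, and this assignment restricts to a bijection between the marked discs. By (D1) there is a functor $\gamma:\mathsf P\to\mathcal I'$.

Fix $(u,v)\in\mathcal I'\times\mathcal I$. Colimits of spaces are universal, so $\operatorname{colim}_W\mathrm{Map}((u,v),\delta\gamma W)$ is a homotopy fibre of
$$\operatorname*{hocolim}_{W\in\mathsf P}\ \mathrm{Map}_{\mathrm{Env}\,\mathcal O^J}(u,W)\times\mathrm{Map}_{\mathrm{Env}\,\mathcal O}(v,\pi W)\longrightarrow E:=\mathcal O(\pi u;y)\times\mathcal O(v;y). \tag{2}$$
We show that (2) is an equivalence.

By (D1), the term indexed by $W$ is a subspace $E_W\subseteq E$. It consists of the pairs of configurations in which every disc lies in a disc of $W$, with the marked discs matched bijectively. Let $E'_W\supseteq E_W$ be the open subset defined by imposing these conditions only on the centres of the two configurations.

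Shrinking preserves $E_W$ and $E'_W$. By (D3) and the tube lemma, it carries every compact family in $E'_W$ into $E_W$. So $E_W\to E'_W$ is a weak equivalence.

For $x\in E$, the preordered set $\{W:x\in E'_W\}$ is cofiltered. To see this, take finitely many of its elements, possibly none. The centres of the two configurations form a finite subset of $X_y$. By (D2), we can choose disjoint discs, one around each point of this subset, small enough to lie in all the given families. At the centre of a marked disc, choose a shrinking of that disc and mark it. The resulting family is a lower bound.

By (F4), the map (2) is an equivalence, so $\delta\gamma$ is final. The case where $v$ is the empty tuple shows that $\gamma$ is final. Hence $\delta$ is final by (F3). ∎

## 4. Proof of Theorem 3

### The Hochschild complex

Write $\mathrm{Mod}^J_A$ and $\mathrm{Map}^J_f$ for the modules and maps defined by $\mathcal O^J$. We omit $J$ when it is the set of all colours, in which case these are the usual operadic modules.

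Since $\mathcal O$ is unital, (F1) shows that the free $\mathcal O^J$-algebra on a diagram $F:J\to\mathcal C$ at the marked colours is $(\mathbf 1,F)$. Thus $\mathrm{Mod}^J_{\mathbf 1}\simeq\mathrm{Fun}(J,\mathcal C)$. The pointwise tensor product makes this category act on $\mathrm{Mod}^J_A$.

By Lemma 2.2, the functor $F\mapsto F\otimes A$ preserves colimits. Define
$$\mathrm{HH}(A;-):\mathrm{Mod}_A\to\mathrm{Fun}(\mathcal O_1,\mathcal C)$$
to be its right adjoint. Thus $\mathrm{HH}(A;N)_c$ is the object of module maps $h^c\otimes A\to N$, where $h^c=\mathcal O(c;-)\otimes\mathbf 1$. For $E_n$ this is the usual Hochschild complex.

Restriction along $\mathbf 1\to A$ gives a map $\mathrm{ev}:\mathrm{HH}(A;N)\to N$. For $f:A\to B$ we write $\mathrm{HH}(A;B)$ for $\mathrm{HH}(A;f^*B)$. When $\mathcal C$ is stable, we write $T(f)$ for the fibre of $\mathrm{ev}:\mathrm{HH}(A;B)\to B$.

### Parts 1 and 2

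Let $\bar F$ be the left Kan extension of $F:J\to\mathcal C$ to $\mathcal O_1$. Then $\pi_!(\mathbf 1,F)=\mathrm{Free}(\bar F)$. Proposition 3.2 gives
$$\pi_!(A,F\otimes A)\simeq\mathrm{Free}(\bar F)\otimes A.$$
Mapping into $B$ and taking the fibre over $f$, we obtain
$$\mathrm{Map}_{A/}(\mathrm{Free}(\bar F)\otimes A,\,B)\simeq\mathrm{Map}^J_f(F\otimes A,\,B). \tag{3}$$
This equivalence is given by restriction. It is therefore natural in $F$ and $f$, and compatible with shrinking $J$.

Consider $\Phi:\mathrm{Alg}_{\mathcal O}\to(\mathrm{Alg}_{\mathcal O})_{A/}$, $R\mapsto R\otimes A$. It preserves sifted colimits. By (3), with $J$ the set of all colours, $\Phi\circ\mathrm{Free}$ is left adjoint to $B\mapsto\mathrm{HH}(A;B)$. By Lemma 2.1, $\Phi$ preserves colimits.

So $\Phi$ has a right adjoint $Z$, and $Z(f)$ has underlying diagram $\mathrm{HH}(A;B)$. Since $\mathbf 1$ is initial, the counit $Z(f)\otimes A\to B$ is a centralizer. This proves part 1, and (F5) gives part 2.

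Taking $F=M\otimes h^c|_J$ in (3), with $M\in\mathcal C$, also gives
$$\mathrm{Map}(M,Z(f)_c)\simeq\mathrm{Map}^J_f(M\otimes h^c\otimes A,\,B)\quad\text{for every }J\ni c. \tag{4}$$

### Part 3

Let $D=(D_0\to\dots\to D_r)$ be a diagram of algebras. A natural transformation $R\otimes D\to D$ consists of maps $R\otimes D_i\to D_i$ and homotopies filling the $r$ consecutive squares. Hence $\mathrm{id}_D$ has the centralizer
$$Z(\mathrm{id}_{D_0})\times_{Z(D_0\to D_1)}Z(\mathrm{id}_{D_1})\times\dots\times_{Z(D_{r-1}\to D_r)}Z(\mathrm{id}_{D_r}). \tag{5}$$
By (F5), this is the final $E_1\otimes\mathcal O$-algebra acting on $D$.

Note that $Z(\mathbf 1\to B)=B$. If $D_0=\mathbf 1$, the action on $D_0$ gives an algebra map from (5) to $Z(\mathrm{id}_{\mathbf 1})=\mathbf 1$, namely the first projection. By (F6), its fibre is a nonunital algebra. It remains to compute this fibre.

For $D=(\mathbf 1\to A)$, the algebra (5) is $\mathbf 1\times_A\mathrm{HH}(A;A)$, and the fibre is $T(A)$.

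For $D=(\mathbf 1\to I^+\xrightarrow{\varepsilon}\mathbf 1)$, the fibre is $T(\mathrm{id}_{I^+})\times_{\mathrm{HH}(I^+;\mathbf 1)}\mathbf 1$. The map from the first factor factors through $T(\varepsilon)$, and the map from the second is a section of $\mathrm{ev}$. So the pullback is
$$\operatorname{fib}\big(T(\mathrm{id}_{I^+})\to T(\varepsilon)\big)=T(I).$$

### Part 4

Let $J$ be closed under taking inputs. The full suboperad on $J$ is again a disc operad. Restriction $\mathrm{Mod}^J_A\to\mathrm{Mod}_{A|J}$ is an equivalence, since both categories are monadic over $\mathrm{Fun}(J,\mathcal C)$ with the same monad (1). By (4), the canonical map $Z(f)|_J\to Z(f|_J)$ is an equivalence. The statement for centres follows from (5) and (F5). ∎

## 5. Mapping spaces of algebras with corners

Let $\mathcal O=E_{p,q}$ and $n=p+q$, and fix $f:A\to B$. The category $\mathcal O_1$ is the poset of subsets of $\mathbf q$. Define
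$$m(c)=\mathrm{Map}(A|_c,B|_c),\qquad t(c)=\operatorname{fib}\big(\mathrm{Map}_f(h^c\otimes A,B)\to\mathrm{Map}(\mathbf 1,B_c)\big),$$
where the fibre is taken over the unit. Both spaces are pointed by $f$, using $h^c\otimes A\to h^\emptyset\otimes A=A$ for the second. The cube $m$ is contravariant and the cube $t$ is covariant.

**Proposition 5.1.** *There are pointed equivalences, natural in the algebra $B$ under $A$,*
$$t(c)\simeq\Omega^{n-|c|}\operatorname{tfib}_{b\subseteq c}m(b),\qquad\operatorname{tfib}_c\,t(c)\simeq\Omega^n\mathrm{Map}(A,B).$$
*Under them, $\operatorname{tfib}t\to t(\emptyset)$ is $\Omega^n$ of the restriction $m(\mathbf q)\to m(\emptyset)$.*

For $q=0$ compare [HA, §5.3.2] and [Fr]. We will identify $t(c)$ with the space of maps that agree with $f$ outside a compact box of colour $c$.

**Notation.** Put $X=X_{\mathbf q}$. A *box* is the image of a disc in $X$. A *compact box* is a product in $X$ of compact intervals, possibly points. For a point, box or compact box, let $c(-)\subseteq\mathbf q$ be the set of walls of $X$ that it meets. Let $Y_b=\{x:b\subseteq c(x)\}$ be the closed face indexed by $b$. For a box $V$, the set $V\cap Y_b$ is convex, and it is nonempty exactly when $b\subseteq c(V)$.

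A set $\mathcal B$ of boxes defines a discrete operad $\mathcal D(\mathcal B)$. It has one operation $(V_1,\dots,V_r)\to V$ when the $V_i$ are disjoint and lie in $V$, and none otherwise. Boxes have unique parametrizations, which gives a map $\mathcal D(\mathcal B)\to\mathcal O$. Write $\mathrm{Map}_{\mathcal B}$ for the space of maps between the restrictions of $A$ and $B$ to $\mathcal D(\mathcal B)$.

### Step 1. Maps over an open set

*If $\mathcal B$ is a basis of an open set $U\subseteq X$, then, naturally in $\mathcal B$,*
$$\mathrm{Map}_{\mathcal B}\simeq\mathrm{Nat}_b\big(U\cap Y_b,\ m(b)\big). \tag{6}$$
*If $U=X$, then restriction $\mathrm{Map}(A,B)\to\mathrm{Map}_{\mathcal B}$ is an equivalence.*

First we show that restriction to $\mathcal D(\mathcal B)$ commutes with free algebras. By (F1) and (F3), it suffices to show that, for $V\in\mathcal B$ and colours $a_1,\dots,a_r$,
$$\operatorname*{hocolim}_{(W_1,\dots,W_r)}\prod_i\mathcal O(a_i;c(W_i))\simeq\mathcal O(a_1,\dots,a_r;c(V)).$$
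Here the $W_i\in\mathcal B$ are disjoint and lie in $V$. As in Proposition 3.2, shrinking identifies each term with the open set where the $i$-th centre lies in $W_i$ for all $i$. The tuples containing given centres form a cofiltered poset, so (F4) applies.

Next fix $V\in\mathcal B$, and let $\mathcal B_V$ consist of the members of $\mathcal B$ inside $V$. For $b\subseteq b'\subseteq c(V)$, consider the nonempty convex set $\{x\in V:b\subseteq c(x)\subseteq b'\}$. The sets $W\cap Y_b$, for $W\in\mathcal B_V$ with $b\subseteq c(W)\subseteq b'$, are contractible and form a basis of it. By (F4), the poset of these $W$ is weakly contractible. Lemma 2.3 now gives $m(c(V))\simeq\mathrm{Map}_{\mathcal B_V}$.

We also have $\mathrm{Map}_{\mathcal B}\simeq\lim_V\mathrm{Map}_{\mathcal B_V}$. Indeed, both sides send realizations in $A$ to limits, so we may assume that $A$ is free. The mapping spaces are then spaces of natural transformations, and the assertion holds because a poset is the colimit of its slices.

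Combining these facts gives
$$\mathrm{Map}_{\mathcal B}\simeq\lim_Vm(c(V))\simeq\mathrm{Nat}_b\big(\operatorname{hocolim}_V(V\cap Y_b),\ m(b)\big).$$
Now (F4) yields (6). Under (6), restriction from $\mathrm{Map}(A,B)=\mathrm{Nat}(*,m)$ is induced by the maps $U\cap Y_b\to *$. These are equivalences when $U=X$.

### Step 2. Maps with compact support

Let $K$ be a compact box. Call a box *inner* if it contains $K$, and *outer* if its closure misses $K$. Let $\mathcal N_K$ and $\mathcal B_K^\circ$ be the sets of inner and outer boxes. The set $\mathcal B^\circ_K$ is a basis of $X\setminus K$. Put
$$G_K=\operatorname{fib}_f\big(\mathrm{Map}(A,B)\to\mathrm{Map}_{\mathcal B_K^\circ}\big).$$
By (6), $G_K\simeq\mathrm{Nat}_*(w_K,m)$ naturally in $K$, where $w_K(b)$ is the homotopy cofibre of $(Y_b\setminus K)_+\to(Y_b)_+$.

The pairs $(Y_b,Y_b\setminus K)$ are products of pairs with open subspaces. So $w_K$ is naturally a smash product of one-dimensional factors. Each coordinate in $(-1,1)$ contributes $S^1$. The coordinate $i\in\mathbf q$ contributes the following:

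| | $i\notin b$ | $i\in b$ |
|---|---|---|
| $i\notin c(K)$ | $S^1$ | $*$ |
| $i\in c(K)$ | $*$ | $S^0$ |

Thus, with $c=c(K)$, the diagram $w_K$ is $S^{n-|c|}$ at $c$ and is contractible elsewhere. Such a diagram is the $(n-|c|)$-fold suspension of the total cofibre of the pointed presheaves represented by the subsets of $c$. Hence
$$G_K\simeq\Omega^{n-|c|}\operatorname{tfib}_{b\subseteq c}m(b). \tag{7}$$
The same computation shows that $G_{\{x\}}\to G_K$ is an equivalence whenever $x\in K$ and $c(x)=c(K)$.

Now let $K_c$ have factor $\{0\}$ in each of the first $p$ coordinates, $[0,\tfrac12]$ for $i\in c$, and $\{\tfrac12\}$ for $i\notin c$. These compact boxes increase with $c$.

In one half-line coordinate, the cofibre of $w_{[0,1/2]}\to w_{\{1/2\}}$ at a face $Y$ is $\Sigma\big((Y\cap[0,\tfrac12))_+\big)$. This is the constant diagram $S^1$. So the total cofibre of $c\mapsto w_{K_c}$ is the constant diagram $S^n$, and
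$$\operatorname{tfib}_cG_{K_c}\simeq\mathrm{Nat}_*(S^n,m)=\Omega^nm(\mathbf q). \tag{8}$$
The map $w_{K_\emptyset}\to S^n$ is an equivalence at $b=\emptyset$. Using it to identify the sphere in (7), the projection of (8) to $G_{K_\emptyset}\simeq\Omega^nm(\emptyset)$ is restriction.

It remains to identify $G_K$ with $t(c(K))$, naturally in $K$.

### Step 3. Pointed modules

Let $P=\mathcal D(\mathcal B_K^\circ\cup\mathcal N_K)$. Each operation of $P$ has at most one inner input. Delete the operations that have inner output and no inner input. What remains is a suboperad $j:P^\flat\to P$. It is a module operad with the inner boxes marked.

*There is a fibre sequence over the unit*
$$\mathrm{Map}_P(A,B)\to\mathrm{Map}_{P^\flat}(A,B)\to\mathrm{Nat}_{\mathcal N_K}(\mathbf 1,B). \tag{9}$$

The composite factors through $\mathrm{Map}_P(\mathbf 1,B)\simeq *$, naturally in $K$. We prove that (9) is a fibre sequence for arbitrary $P$-algebras $A$. Since $j^*$ is monadic and preserves realizations, we may assume that $A=j_!A'$.

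At outer boxes, $A$ agrees with $A'$. At an inner box $V$, the index category in (F1) has two parts, with no morphisms between them. The families containing an inner box have the terminal object $\{V\}$. The others form the poset $\mathsf Q$ of finite disjoint families of outer boxes in $V$. Thus
$$A(V)=A'(V)\sqcup\operatorname*{colim}_{W\in\mathsf Q}A'(W).$$

By (1), the free module $U(\mathbf 1)$ on the constant diagram has value $\operatorname{colim}_{(W_0,W)\in\mathsf Q'}A'(W)$ at $V$. Here $\mathsf Q'$ consists of the pairs with $W\in\mathsf Q$ and $W_0\subseteq V$ an inner box disjoint from $W$, ordered componentwise.

The projection $\mathsf Q'\to\mathsf Q$ is a cartesian fibration. Its fibres are nonempty, because the closures of outer boxes miss $K$. They are also closed under intersection, hence cofiltered. So the projection is final by (F3).

Therefore the adjunction unit and the unit elements of $A$ identify the module part of $j^*A$ with the coproduct of the module part of $A'$ and $U(\mathbf 1)$. By Lemma 2.2,
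$$\mathrm{Map}_{P^\flat}(A,B)\simeq\mathrm{Map}_{P^\flat}(A',B)\times\mathrm{Nat}_{\mathcal N_K}(\mathbf 1,B).$$
The first factor is $\mathrm{Map}_P(A,B)$. This proves (9).

### Step 4. Discrete and topological modules

Let $J_c=\{b:b\supseteq c\}$, and put $J=J_{c(K)}$. There is a map of module operads $P^\flat\to\mathcal O^J$.

*Restriction along this map is fully faithful on $\mathrm{Mod}_A^J$ and on $\mathrm{Fun}(J,\mathcal C)$.*

We check the hypotheses of Lemma 2.3. For $b\subseteq b'$ in $J$, the inner boxes $V$ with $b\subseteq c(V)\subseteq b'$ form a nonempty poset closed under intersection. It is therefore weakly contractible.

To compare free modules, fix an inner box $V$, a colour $b\in J$ and a tuple of colours $a$. By (1) and (F3), it suffices to show that
$$\operatorname*{hocolim}_{(W_0,W)\in\mathsf Q'}\mathcal O(b;c(W_0))\times\mathrm{Map}_{\mathrm{Env}\,\mathcal O}(a,c(W))\longrightarrow\mathcal O(b,a;c(V)) \tag{10}$$
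is an equivalence. We may assume that $b\subseteq c(V)$, since otherwise both sides are empty.

Let $\mathrm{Conf}_a(U)$ be the space of tuples of distinct points $x_i\in U$ with $c(x_i)=a_i$. Taking centres is a homotopy equivalence from configurations of boxes to configurations of points. Indeed, admissible side lengths can be chosen continuously, and they remain admissible when decreased. So we may replace the spaces in (10) by configuration spaces.

Let $L$ be the smallest compact box that contains $K$ and meets the walls in $b$. Choose $z\in L$ with $c(z)=b$. The space $\mathrm{Conf}_b(W_0)$ is empty unless $W_0\supseteq L$, and in that case it contracts to $z$. So (10) becomes the composite
$$\operatorname*{hocolim}_{(W_0,W),\ W_0\supseteq L}\mathrm{Conf}_a\Big(\bigcup W\Big)\to\mathrm{Conf}_a(V\setminus L)\to\mathrm{Conf}_a(V\setminus z)\to\mathrm{Conf}_{b,a}(V).$$
Each of these three maps is an equivalence.

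* For the first, apply (F4). The pairs $(W_0,W)$ containing a given configuration are cofiltered: take $W_0$ close to $L$, and take small boxes around the points.
* For the second, let $L_\epsilon$ be the closed $\epsilon$-neighbourhood of $L$ in $X$, in the sup norm. For small $\epsilon$, the compact box $L_{2\epsilon}$ lies in $V$ and meets only the walls in $b$, all of which contain $z$. Pushing radially away from $z$ inside $L_{2\epsilon}$ is an isotopy of embeddings. It preserves $c(-)$, preserves $V\setminus L_\epsilon$, and carries $V\setminus z$ into $V\setminus L_\epsilon$. Hence $\mathrm{Conf}_a(V\setminus L_\epsilon)\simeq\mathrm{Conf}_a(V\setminus z)$. Now take the increasing union as $\epsilon\to0$.
* The third is the inclusion of a fibre of $\mathrm{Conf}_{b,a}(V)\to\mathrm{Conf}_b(V)$. The base is convex. The map is a fibre bundle, locally trivialized by cut-off translations parallel to the base stratum.

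This proves the assertion.

### Step 5. Conclusion

Let $t(c,d)$ be the fibre over the unit of
$$\mathrm{Map}_f^{J_d}(h^c\otimes A,B)\to\mathrm{Nat}_{J_d}(h^c,B).$$
It is covariant in both variables. There are maps, natural in $c$,
$$t(c)=t(c,\emptyset)\longrightarrow t(c,c)\longleftarrow t(\emptyset,c).$$
The first is an equivalence by (4) and the Yoneda lemma. The second is an equivalence because $h^c$ and $h^\emptyset=\mathbf 1$ agree on $J_c$.

Put $G'_K=\operatorname{fib}_f\big(\mathrm{Map}_P(A,B)\to\mathrm{Map}_{\mathcal B_K^\circ}\big)$. Steps 3 and 4 identify both $G'_K$ and $t(\emptyset,c(K))$ with the space of unit-preserving $P^\flat$-module maps $A\to B$ over $f$. All the comparison maps are restrictions. So we obtain pointed maps, natural in $K$ and $B$,
$$G_K\longrightarrow G'_K\simeq t(c(K)).$$

If $K$ is a point, then $\mathcal B_K^\circ\cup\mathcal N_K$ is a basis of $X$. In this case $G_K\to G'_K$ is an equivalence by Step 1.

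For general $K$, choose $x\in K$ with $c(x)=c(K)$. The map $G_{\{x\}}\to G_K$ is an equivalence by Step 2. By naturality, $G_K\to t(c(K))$ is an equivalence too. Proposition 5.1 now follows from (7) and (8). ∎

## 6. Proofs of Theorems 1 and 2

Let $\mathcal C$ be $k$-linear. The global sections functor $\Gamma:\mathcal C\to\mathrm{Mod}_k$ is the right adjoint of the unit functor, and it is lax symmetric monoidal.

For a map $f:A\to B$ of unital or nonunital algebras, the $k$-module $\mathrm{Def}(f)$ is defined by
$$\Omega^\infty(M\otimes\mathrm{Def}(f))\simeq\operatorname{fib}_f\big(\mathrm{Map}(A,(k\oplus M)\otimes B)\to\mathrm{Map}(A,B)\big).$$
Here $M$ ranges over perfect $k$-modules, and $k\oplus M$ is the trivial square-zero extension. The right side preserves finite limits in $M$, and such functors are equivalent to $k$-modules. Put $\mathrm{Def}(A)=\mathrm{Def}(\mathrm{id}_A)$. For $\mathcal C=\mathrm{Mod}_k$ this is the usual complex of derived derivations.

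**Proposition 6.1.** *For a unital or nonunital $E_{p,q}$-algebra $A$,*
$$\Gamma T(A)_c\simeq D_c,\qquad\operatorname{tfib}_c\Gamma T(A)_c\simeq\mathrm{Def}(A)[-n],$$
*and the projection to $D_\emptyset$ is restriction.*

*Proof.* Let $f:A\to B$ be a map of unital algebras, and let $f_M:A\to(k\oplus M)\otimes B$ be the induced map. As an $A$-module, its target is $B\oplus(M\otimes B)$.

The functor $\mathrm{HH}(A;-)$ is right adjoint to a $k$-linear functor, so it commutes with tensoring by a perfect $M$. Hence the fibre of $t_{f_M}(c)\to t_f(c)$ is $\Omega^\infty(M\otimes\Gamma T(f)_c)$, naturally in $M$ and $c$. By definition, the fibre of $m_{f_M}(b)\to m_f(b)$ is $\Omega^\infty(M\otimes\mathrm{Def}(f|_b))$.

Fibres commute with loop spaces and total fibres. Proposition 5.1 therefore gives
$$\Gamma T(f)_c\simeq\big(\operatorname{tfib}_{b\subseteq c}\mathrm{Def}(f|_b)\big)[\,|c|-n\,],\qquad\operatorname{tfib}_c\Gamma T(f)_c\simeq\mathrm{Def}(f)[-n],$$
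naturally in $B$. Taking $f=\mathrm{id}_A$ proves the unital case.

For a nonunital algebra $I$, (F6) gives $\mathrm{Def}(I)=\operatorname{fib}(\mathrm{Def}(\mathrm{id}_{I^+})\to\mathrm{Def}(\varepsilon))$. The same formula holds for $T(I)$. So this case follows from naturality in $B$. ∎

**Lemma 6.2.** *The total fibre of a nonunital $E_{p,q}$-algebra $R$ in $\mathrm{Mod}_k$ is a nonunital $E_{p+q}$-algebra, and its projection to $R_\emptyset$ is an algebra map.*

*Proof.* Recall that a unital $SC_1$-algebra is an associative algebra $Q$, a left module $V$, and a point $v:\mathbf 1\to V$. Consider the functor
$$\iota:\mathrm{Alg}^{\mathrm{aug}}_{E_1}\to\mathrm{Alg}_{SC_1},\qquad Q\mapsto(Q,\mathbf 1,\mathrm{id}).$$
It is symmetric monoidal and preserves sifted colimits.

Let $Q_M$ be the tensor algebra on $M$, augmented by zero. There is a cofibre sequence of left modules $Q_M\otimes M\to Q_M\to\mathbf 1$. So a map $\iota Q_M\to(Q,V,v)$ is a map $M\to Q$ together with a nullhomotopy of its composite with the whistle. That is,
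$$\mathrm{Map}(\iota Q_M,(Q,V,v))\simeq\mathrm{Map}(M,\operatorname{fib}(Q\to V)).$$

By (F6) and Lemma 2.1, $\iota$ preserves colimits. It therefore has a right adjoint $\rho$, and the augmentation ideal of $\rho(Q,V,v)$ is $\operatorname{fib}(Q\to V)$. Since $\iota$ is symmetric monoidal, $\rho$ is lax symmetric monoidal, and the counit gives a monoidal transformation $\rho(Q,V,v)\to Q$.

By (F7), $\rho$ induces a functor $\mathrm{Alg}_{E_{p,q}}\to\mathrm{Alg}^{\mathrm{aug}}_{E_{p+1,q-1}}$. Apply it to $R^+$. This makes $c\mapsto\operatorname{fib}(R_c\to R_{c\cup\{q\}})$ a nonunital $E_{p+1,q-1}$-algebra, with an algebra map to $c\mapsto R_c$. Induction on $q$ finishes the proof. ∎

**Proof of Theorem 2.** By Theorem 3 and (F7), $T(A)$ is a nonunital $E_{p+1,q}$-algebra. So is $\Gamma T(A)$, since $\Gamma$ is lax symmetric monoidal. Proposition 6.1 identifies its values and its total fibre. Lemma 6.2 gives the $E_{n+1}$-structure. ∎

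**Proof of Theorem 1.** Take $(p,q)=(n-1,1)$ and $\mathcal C=\mathrm{Mod}_k$. Parts 1 and 3 are Theorem 2. Part 2 is part 3 of Theorem 3. ∎

## 7. Relation to the theorem of Hoefel, Livernet and Quesney

**Dimension one.** Let $(A,V)$ be a nonunital $SC_1$-algebra over a field. Apply (4) with $J$ a single colour. Modules at the closed colour are bimodules, and modules at the open colour are left modules. Hence
$$T_{\mathrm{cl}}=\operatorname{fib}\big(\mathrm{RHom}_{A^+\otimes A^{+,\mathrm{op}}}(A^+,A)\to A\big),\qquad T_{\mathrm{op}}=\operatorname{fib}\big(\mathrm{RHom}_{A^+}(V^+,V)\to V\big).$$
The normalized bar resolutions identify these with
$$\prod_{r\ge1}\mathrm{Hom}(A^{\otimes r},A)[-r]\quad\text{and}\quad\prod_{r\ge1}\mathrm{Hom}(A^{\otimes r},V)[-r]\times\prod_{r\ge0}\mathrm{Hom}(A^{\otimes r}\otimes V,V)[-r],$$
with their Hochschild differentials. Up to suspension, these are the complexes $\overline{CH}(A,A)$ and $\overline{CH}(A,\mathrm{End}^+(V))$ of [HLQ].

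**Operads under $SC_n$.** Let $\eta$ be a map from the chains on the unital or nonunital operad $E_{p,q}$ to a symmetric $k$-linear operad $\mathcal P$. (In dimension one, [HLQ] also allows non-symmetric operads.) Let $\mathcal C$ be the category of right $\mathcal P$-modules, with Day convolution.

The representable modules $x_c$ have endomorphism operad $\mathcal P$, so $\eta$ makes them an algebra in $\mathcal C$. The deformation complex of $\eta$ is that of this algebra, and Theorem 2 applies to it. For $SC_1$ the bar computation above gives the components considered in [HLQ], with each Hom complex replaced by the corresponding component of $\mathcal P$.

**The two Swiss-cheese structures.** The authors of [HLQ] remark that their structure differs from the one on Kontsevich's pair $(\mathrm{HH}(A),A)$. The two pairs are faces of a single algebra.

Let $(A,V)$ be a unital $SC_n$-algebra. By Theorem 3, its centre $(Z_{\mathrm{cl}},Z_{\mathrm{op}})$ acts on it, and $Z_{\mathrm{cl}}$ is Lurie's centre $\mathrm{HH}(A)$. This action is an $SC_1$-algebra in $SC_n$-algebras. By (F7), the square
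$$\begin{array}{ccc}\mathrm{HH}(A)&\longrightarrow&Z_{\mathrm{op}}\\ \downarrow&&\downarrow\\ A&\longrightarrow&V\end{array}$$
is an algebra over the quarter-space operad $E_{n-1,2}$. Its left column is Kontsevich's pair, and its top row is the untruncated form of the pair in Theorem 1.

## References

[AFT] D. Ayala, J. Francis, H. L. Tanaka, *Factorization homology of stratified spaces*, Selecta Math. 23 (2017).

[BR] C. Brav, N. Rozenblyum, *The cyclic Deligne conjecture and Calabi–Yau structures*, arXiv:2305.10323.

[BS] M. Batanin, B. Shoikhet, *Twisted tensor product of dg categories and Kontsevich's Swiss Cheese conjecture*, arXiv:2412.03239.

[CS] V. Carmona, A. Švraka, *Additivity of constructible factorization algebras over manifolds with corners*, arXiv:2510.26504.

[DL] F. De Leger, *A combinatorial approach to Kontsevich's Swiss cheese conjecture*, arXiv:2512.20167.

[DTT] V. Dolgushev, D. Tamarkin, B. Tsygan, *Proof of Swiss Cheese version of Deligne's conjecture*, arXiv:0904.2753.

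[Du] J. Ducoulombier, *From maps between coloured operads to Swiss-Cheese algebras*, arXiv:1603.07162.

[Fa] S. Farr, *The center is the formal internal automorphism group*, arXiv:2610.31411.

[Fr] J. Francis, *The tangent complex and Hochschild cohomology of $E_n$-rings*, arXiv:1104.0181.

[GTZ] G. Ginot, T. Tradler, M. Zeinalian, *Higher Hochschild cohomology, brane topology and centralizers of $E_n$-algebra maps*, arXiv:1205.7056.

[HA] J. Lurie, *Higher Algebra*, 2017.

[HKV] P. Hu, I. Kriz, A. Voronov, *On Kontsevich's Hochschild cohomology conjecture*, arXiv:math/0309369.

[HLQ] E. Hoefel, M. Livernet, A. Quesney, *On the deformation complex of homotopy affine actions*, arXiv:1612.06363.

[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[Id] N. Idrissi, *Formality of a higher-codimensional Swiss-Cheese operad*, arXiv:1809.07667.

[Ko] M. Kontsevich, *Operads and motives in deformation quantization*, arXiv:math/9904055.

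[KSW] E. Karlsson, C. Scheimbauer, T. Walde, *Assembly of constructible factorization algebras*, arXiv:2403.19472.

[Th] J. Thomas, *Kontsevich's Swiss Cheese conjecture*, arXiv:1011.1635.
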